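\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title{Counting Hasse Principle Violations for Atkin-Lehner Twists of Shimura Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

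\begin{abstract}
We count the squarefree $d$ with $|d|\le x$ for which the twist of the Shimura curve $X^D$ by $w_D$ and $\Q(\sqrt d)$ violates the Hasse Principle. Whenever $X^D$ has positive genus, this number has exact order $x/\log^{1-\delta_D}x$ for an explicit $\delta_D$. For all but three such $D$ we prove an asymptotic formula. We also find the order of magnitude for an arbitrary curve over $\Q$ with a ramified involution.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
All curves are smooth, projective and geometrically integral. Given a curve $C_{/\Q}$, a $\Q$-rational involution $\iota$ and a squarefree integer $d$, we write $C_d$ for the \textbf{quadratic twist} of $C$ by $\iota$ and $\Q(\sqrt d)/\Q$. A curve is \textbf{locally soluble} if it has a point over every completion of $\Q$. It \textbf{violates the Hasse Principle} if it is locally soluble and has no $\Q$-point.

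Fix an indefinite rational quaternion algebra $B$ of discriminant $D>1$, with Shimura curve $X^D$ and main Atkin-Lehner involution $w_D$. Let $\fD_D(x)$ count the squarefree $d$ with $|d|\le x$ whose twist of $(X^D,w_D)$ violates the Hasse Principle. Let $h_D$ be the class number of $\Q(\sqrt{-D})$, let $t_D$ be the number of primes ramified in this field, and put
\[ \delta_D=\frac1{2h_D}+\frac1{2^{t_D}}. \]
For $D\in\{6,10,22\}$ all twists are conics, so $\fD_D(x)=0$. Our main result covers every other $D$.

\begin{thm}\label{MAIN}
Suppose $D\notin\{6,10,22\}$. \\
a) As $x\to\infty$ we have $\fD_D(x)\asymp x/\log^{1-\delta_D}x$. \\
b) If also $D\notin\{15,21,33\}$, then there are $c_D,\eta_D>0$ such that
\[ \fD_D(x)=c_D\frac{x}{\log^{1-\delta_D}x}\left(1+O(\log^{-\eta_D}x)\right), \]
and $100\%$ of the locally soluble twists violate the Hasse Principle. \\
c) If $X^D/w_D$ has genus at least $2$, for instance if $D>546$, we may take $\eta_D=\delta_D$.
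\end{thm}

\noindent
The starting point is the work of Clark and Stankewicz \cite{CS}, which we cite with the numbering of its arXiv version of December 2016. They assume that $X^D/w_D$ has genus at least $2$. Using the local results of \cite{Sta}, they prove $\fD_D(x)\gg x/\log^{1-2^{-e_D}}x$, where $e_D-2$ is the number of odd primes dividing $D$. Since $t_D<e_D$, Theorem \ref{MAIN} improves this by a power of $\log x$ for each of their $D$.

\begin{remark}
Theorem \ref{MAIN} also corrects the upper bound of \cite[Thm.~8b)]{CS}, which is stated with $e_D$ in place of $t_D$. The proof there allows a prime $p\nmid 2D$ inert in $\Q(\sqrt{-D})$ to divide $d$ only if $p\equiv3\pmod 8$. Lemma \ref{CM} shows that more primes occur. For example, if $D$ is a product of primes inert in $\Q(\sqrt{-7})$, then $7$ is inert in $\Q(\sqrt{-D})$, yet the twist by $-7$ has a rational CM point.
\end{remark}

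\noindent
The genus hypothesis of \cite{CS} comes from Clark's Twist Anti-Hasse Principle (\cite{Cl}, \cite[Thm.~3]{CS}), which requires $(C/\iota)(\Q)$ to be finite. Theorem \ref{TAHP} below requires only that $C$ have positive genus. Its conditions are necessary as well as sufficient, and it gives the exact order of magnitude.

There are several related results. Counts of locally soluble twists like Lemma \ref{LOCAL} were made by Ozman \cite{Oz} for certain twists of $X_0(N)$ and by Novak \cite{No} in genus one. Clark and Watson \cite{CW} obtained infinitely many violations for hyperelliptic curves of genus at least $3$, assuming the $abc$ conjecture. Barcau and \c{T}urca\c{s} \cite{BT} proved unconditionally that in genus at least $2$, only $O(x/\log^\eta x)$ twists have a rational point not fixed by $\iota$, for some $\eta>0$. For $X^D$ a bound of that shape already follows from local conditions, so we need a saving \emph{relative to the locally soluble twists}. We get it from the same two-cover descent that they use (see also \cite{BS}). The markings and active sets of \S3.2 appear in \cite[\S3]{BT}, and Lemma \ref{GOOD} contains a relative form of their Lemma 3.4. Genus one needs a further argument, because there the descent equations typically have about one solution on average.

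In \S2 we count the locally soluble twists and reduce Theorem \ref{MAIN} to estimates for the twists with rational points. These are proved in \S3. In \S4 we give other applications and say what remains open.

\section{The Proof}

\subsection{A Sharp Twist Anti-Hasse Principle}
Let $C_{/\Q}$ be a curve of genus $g$, and let $\iota$ be a $\Q$-rational involution whose fixed scheme $Z$ is nonempty. Let $L$ be the splitting field of $Z$ and $G=\Gal(L/\Q)$. Let $\delta=\delta(C)>0$ be the proportion of elements of $G$ that fix some point of $Z(L)$. Among the squarefree $d$ with $|d|\le x$, let $\fL(x)$ count those with $C_d$ locally soluble and $\fR(x)$ those with $C_d(\Q)\ne\varnothing$. Put $\fD(x)=\fL(x)-\fR(x)$.

\begin{thm}\label{TAHP}
Consider the following conditions: \\
(i) The set $Z(\Q)$ is empty. \\
(ii) Some twist $C_d$ is locally soluble. \\
(iii) The genus $g$ is positive. \\
Then: \\
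a) If one of them fails, no twist $C_d$ violates the Hasse Principle. \\
b) If they all hold, $\fD(x)\asymp x/\log^{1-\delta}x$ as $x\to\infty$. \\
c) If they all hold and $g\ge2$, there are $c,\eta>0$ such that
\[ \fD(x)=c\,\frac{x}{\log^{1-\delta}x}\left(1+O(\log^{-\eta}x)\right)\sim\fL(x). \]
\end{thm}

\noindent
Part a) holds because $Z$ lies on every twist and conics satisfy the Hasse Principle. Parts b) and c) follow at once from the next lemma and Theorem \ref{AN} in \S3.

Choose a finite set $S$ of primes, containing $2$ and all $p\le4g^2$, such that $(C,\iota)$ has a smooth proper model over $\Z[1/S]$ with finite \'etale fixed scheme. Put $Q_S=4\prod_{p\in S}p$. The set $\cP=\{p\notin S \mid Z(\Q_p)\ne\varnothing\}$ has density $\delta$. Let $\cN$ be the set of squarefree positive integers with all prime factors in $\cP$. For a real character $\chi$ modulo $Q_S$, let $\delta_\chi$ be the mean of $\chi\cdot1_{\cP}$ over the primes. Let $\delta'$ be the maximum of $0$ and the $\delta_\chi$ with $\chi|_{\cP}\ne1$. By Chebotarev's theorem, $\delta'<\delta$.

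\begin{lemma}\label{LOCAL}
a) For $p\notin S$, we have $C_d(\Q_p)\ne\varnothing$ iff $p\nmid d$ or $p\in\cP$. \\
b) There is $c\ge0$, positive if (ii) holds, such that
\[ \fL(x)=c\,x/\log^{1-\delta}x+O(x/\log^{1-\delta'}x). \]
\end{lemma}

\begin{proof}
a) If $p\nmid d$, then $C_d$ has good reduction, and we apply the Weil bound and Hensel's Lemma. If $p\mid d$, a point of $C_d(\Q_p)$ is a point $P$ of $C$ over the ramified extension $\Q_p(\sqrt d)$ whose conjugate is $\iota P$. Its reduction is an $\F_p$-point of the fixed scheme, which lifts to $Z(\Q_p)$. The converse holds because $Z\subset C_d$.

b) By a), a locally soluble twist has $d=d_0n$, with $n\in\cN$ and $d_0$ one of the finitely many squarefree $S$-units. Let $\Lambda$ be the subgroup generated by $\cP$ in the group $(\Z/Q_S\Z)^\times$ modulo squares. For fixed $d_0$, local solubility of $C_{d_0n}$ depends only on the class of $n$ in $\Lambda$. Let $\Lambda(d_0)$ be the set of classes for which it holds.

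The Selberg-Delange method (\cite[\S2]{Se76}, \cite[Lemma 2.8]{LM}) gives
\[ \sum_{n\in\cN,\ n\le x}\chi(n)=c_\chi x\log^{\delta_\chi-1}x+O(x\log^{\delta_\chi-2}x), \]
with $c_1>0$. By orthogonality, each class of $\Lambda$ contains
\[ \frac{c_1}{|\Lambda|}\,x\log^{\delta-1}x+O(x\log^{\delta'-1}x) \]
elements $n\le x$ of $\cN$. This proves b), with $c=c_1\sum_{d_0}|\Lambda(d_0)|/(|d_0|\,|\Lambda|)$.
\end{proof}

\subsection{The Fixed Points of $w_D$}

\begin{lemma}\label{CM}
Let $(C,\iota)=(X^D,w_D)$, and let $H$ be the Hilbert class field of $K=\Q(\sqrt{-D})$. \\
a) For $p\nmid2D$, we have $Z(\Q_p)\ne\varnothing$ iff either $p$ splits completely in $H$, or $p$ is inert in $K$ and $\left(\frac{-p}{q}\right)=-1$ for all odd primes $q\mid D$. \\
b) We have $\delta=\delta_D$ and $\delta'=0$.
\end{lemma}

\begin{proof}
We use two facts from \cite[Appendix, especially Thm.~5.12]{GR}. First, $Z$ consists of the points with CM by an order $\OO\in\{\Z[\sqrt{-D}],\OO_K\}$, and each such order occurs. Second, for such a point $P$, the field $\Q(P)$ is the subfield of the ring class field $H_\OO$ fixed by $\rho_P=\mathsf c\,\sigma_\fa$. Here $\mathsf c$ is complex conjugation and $\sigma_\fa$ is the Artin symbol of an invertible ideal $\fa$ with $B\cong\left(\frac{-D,N\fa}{\Q}\right)$.

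Thus $Z(\Q_p)\ne\varnothing$ iff, for some $P$, the Frobenius of $p$ in $H_\OO$ is trivial or conjugate to $\rho_P$. The group $\Gal(H_\OO/\Q)$ is generalized dihedral. So the conjugacy class of $\rho_P$ is its coset modulo $(\Pic\OO)^2$, and is determined by restriction to the genus field. As $[H_\OO:H]$ is odd, for either order the genus field is
\[ K(\sqrt{q^*}\mid q \text{ an odd prime factor of } D),\qquad q^*=\left(\tfrac{-1}{q}\right)q, \]
which has degree $2^{t_D}$. The element $\rho_P$ is nontrivial on $K$, and it multiplies $\sqrt{q^*}$ by $\left(\frac{-1}{q}\right)(-D,N\fa)_q=-\left(\frac{-1}{q}\right)$. This does not depend on $P$. Part a) and the equality $\delta=\delta_D$ follow.

Now let $\chi|_{\cP}\ne1$. If $\chi$ does not factor through $\Gal(H/\Q)$, then $\delta_\chi=0$. If it does, then $\delta_\chi=(2h_D)^{-1}-2^{-t_D}\le0$.
\end{proof}

\subsection{Proof of the Main Theorem}
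Condition (i) of Theorem \ref{TAHP} holds because $X^D(\R)=\varnothing$. Condition (ii) holds by \cite[Thm.~1]{CS} when $X^D/w_D$ has genus at least $2$. Otherwise this quotient has a rational point \cite[Lemma 7]{CS}, which lifts to some twist. Condition (iii) holds because $D\notin\{6,10,22\}$.

Theorem \ref{TAHP} and Lemma \ref{CM} now give part a), and also part b) when $g\ge2$. If $X^D/w_D$ has genus at least $2$, then $\fR(x)=O(1)$ by Faltings' Theorem, since each rational point of the quotient lifts to just one twist. As $\delta'=0$, this gives c).

The curve $X^D$ has genus one iff $D\in\{14,15,21,33,34,46\}$. So it remains to prove b) for $D=14,34,46$. By \cite[\S3, Table 1]{GR}, these curves are $y^2=f(u)$ with $w_D(u,y)=(u,-y)$ and $f$ as below. In each case $f$ is a constant times $f_1f_2$, where $f_2$ is the conjugate of $f_1$ over a quadratic field $K'$. We write $R$ for the resultant of $f_1$ and $f_2$.
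\[
\begin{array}{c|c|c|c}
D&f&f_1&R\\ \hline
14&-u^4+13u^2-128&u^2-\frac{13+7\sqrt{-7}}2&-343\\[2pt]
46&-u^4+45u^2-512&u^2-\frac{45+\sqrt{-23}}2&-23\\[2pt]
34&-3u^4+26u^3-53u^2-26u-3&u^2-\frac{13+2\sqrt{-2}}3u-1&32/9
\end{array}
\]
Modulo squares, the norm of the discriminant of $f_1$ is $2$, $2$, $17$ respectively. This is not a square in $K'$, so $G$ is dihedral of order $8$. For $D=14,46$, the resultant is a square in $K'$. For $D=34$ it is not a square in $L$, whose quadratic subfields are generated by $\sqrt{-2}$, $\sqrt{17}$ and $\sqrt{-34}$. Theorem \ref{AN}b) and Lemma \ref{LOCAL} finish the proof.

\section{Analytic Results}
\noindent
We keep the notation of \S2.1, and implied constants may depend on $(C,\iota)$. A quantity is \textbf{negligible} if it is $O(x/\log^{1-\delta+\eta}x)$ for some $\eta>0$.

\begin{thm}\label{AN}
Suppose $Z(\Q)=\varnothing$. \\
a) If $g\ge2$, then $\fR(x)$ is negligible. \\
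b) Let $C$ be $y^2=af_1(u)f_2(u)$ with $\iota(u,y)=(u,-y)$, where $f_1,f_2$ are conjugate monic quadratics over a quadratic field $K'$, with resultant $R$. Suppose that $|G|=8$, and that $R$ is either a square in $K'$ or a nonsquare in $L$. Then $\fR(x)$ is negligible. \\
c) If $g=1$ and some twist is locally soluble, then $\fD(x)\gg x/\log^{1-\delta}x$.
\end{thm}

\noindent
We use two classical estimates. If $\varrho\ge0$ is a bounded function on the primes, then by \cite[Thm.~01]{HT},
\begin{equation}\label{HT}
\sum_{n\le y\text{ squarefree}}\ \prod_{p\mid n}\varrho(p)\ll\frac y{\log y}\exp\Big(\sum_{p\le y}\frac{\varrho(p)}p\Big),
\end{equation}
with a constant depending only on the bound for $\varrho$. If $\chi$ is a nontrivial ray class character modulo $\mathfrak f$ of a fixed number field $F$, then
\begin{equation}\label{LANDAU}
\sum_{N\fa\le y}\chi(\fa)\ll N\mathfrak f\cdot y^{1-1/[F:\Q]},\qquad L(s,\chi)\ll\log(2N\mathfrak f)\quad(s>1).
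\end{equation}
The first bound is a weak form of \cite{La}, and the second follows by partial summation.

\subsection{Residue Symbols}
In \S3.1 and \S3.2 we assume $C/\iota\cong\PP^1$. Then $C$ is given by
\[ y^2=f(u)=a\prod_{\theta\in\Omega}(u-\theta)\in\Z[u], \]
where $|\Omega|$ is even and every $G$-orbit in $\Omega$ has at least two elements. Enlarge $S$ so that $a$ and all differences of distinct roots are $S$-units, and so that $\OO_{F,S}$ is principal for every subfield $F$ of $L$.

For $p\in\cP$, choose a prime $\fP_p$ of $L$ above $p$, with Frobenius $\sigma_p$. Let $F_p$ be the fixed field of $\sigma_p$. The prime $\fp_p=\fP_p\cap F_p$ has norm $p$ and is inert in $L$. Choose a generator $\pi_p$ of $\fp_p\OO_{F_p,S}$.

Call $p$ \textbf{neutral} if it splits completely in $L'=L\big((\OO_{L,S}^\times)^{1/2}\big)$. This field is Galois over $\Q$, and it is the largest extension of $L$ of exponent $2$ unramified outside $S\cup\{\infty\}$. Class field theory identifies $\Gal(L'/L)$ with the cokernel of $\OO_{L,S}^\times\to\prod_{v\mid S\infty}L_v^\times/L_v^{\times2}$, the Frobenius of a prime corresponding to the class of a generator. So for neutral $p$ we can and do choose $\pi_p$ to be a square at all $v\mid S\infty$.

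For $\gamma\in F_q$ a unit at $\fp_q$, let $\ang\gamma_q\in\F_2$ be $0$ if $\gamma$ is a square modulo $\fp_q$, and $1$ otherwise. For $p,q\in\cP$ and a double coset $T=\ang{\sigma_q}\tau_T\ang{\sigma_p}$ in $G$, put
\[ [p,q]_T=\Big\langle\prod_{\tau\in T/\ang{\sigma_p}}\tau\pi_p\Big\rangle_q. \]
When $p=q$, the trivial double coset is excluded. We will treat these symbols as independent random variables subject to reciprocity. This method goes back to Heath-Brown \cite{HB}, and was developed over number fields by Smith \cite{Sm}.

\begin{lemma}\label{RECIP}
For $p\ne q$, the sum $[p,q]_T+[q,p]_{T^{-1}}$ depends only on $\sigma_p,\sigma_q,T$ and the square classes of $\pi_p,\pi_q$ at the places above $S\cup\{\infty\}$. It vanishes if $p$ or $q$ is neutral.
\end{lemma}

\begin{proof}
Put $\tau=\tau_T$ and $F=F_q\cdot\tau F_p$. The product defining $[p,q]_T$ is $N_{F/F_q}(\tau\pi_p)$. An element of a finite field is a square iff its norm to a subfield is a square there. So $[p,q]_T$ is the additive Hilbert symbol $(\tau\pi_p,\pi_q)$ at the prime $\pi_q\OO_{F,S}$. Likewise $[q,p]_{T^{-1}}$ is this symbol at the prime $\tau\pi_p\OO_{F,S}$. Now apply the product formula in $F$.
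\end{proof}

Let $x$ be large, and put $\lambda=\log\log x$ and $z=\exp(\lambda^3)$. A prime is \textbf{large} if it exceeds $z$, and \textbf{small} otherwise. For $n\in\cN$, we always write $m$ for the product of the small primes dividing $n$, and $\omega(n)$ for the number of primes dividing $n$.

\begin{lemma}\label{BILIN}
Fix $\sigma,\sigma'\in G$ and a nonempty set $U$ of double cosets in $\ang{\sigma'}\backslash G/\ang\sigma$. Let $|a_p|,|b_q|\le1$ be supported on primes with $\sigma_p=\sigma$ and $\sigma_q=\sigma'$. There is $\epsilon>0$, depending only on $L$, such that for $y\le x$,
\[ \sum_{z<p<q,\ pq\le y}a_pb_q(-1)^{\sum_{T\in U}[p,q]_T}\ll yz^{-\epsilon}\log^2x. \]
\end{lemma}

\begin{proof}
Put $N=|G|$ and $k=N(2N+1)$. The sign is $\chi_p(\fp_q)$ for a quadratic ray class character $\chi_p$ of $L^{\sigma'}$, whose modulus has norm $\ll p^N$. This character is ramified at some prime above $p$, and at no finite prime away from $S\cup\{p\}$. Hence $\chi_p\chi_{p'}\ne1$ for $p\ne p'$.

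For $P\le Q$, let $\Sigma=\sum_{p\le P,\,q\le Q}a_pb_q\chi_p(\fp_q)$. By H\"older's inequality,
\[ |\Sigma|^k\le P^{k-1}\sum_{N\fa\le Q^k}b'_\fa\sum_{p\le P}a'_p\chi_p(\fa) \]
for some $|a'_p|\le1$ and $|b'_\fa|\le k!$. Cauchy-Schwarz and (\ref{LANDAU}) give
\[ |\Sigma|^{2k}\ll P^{2k-2}Q^k\big(PQ^k+P^{2+2N}Q^{k-k/N}\big)\ll P^{2k-1}Q^{2k}. \]

Put $\epsilon=1/(6k)$ and $\Delta=z^{-\epsilon}$. Starting at $z$, cut the ranges of $p$ and $q$ into intervals of ratio $1+\Delta$. There are $O(\Delta^{-2}\log^2x)$ boxes inside the region of summation, and each contributes $O(y\Delta^3)$. The remaining pairs have $q\le(1+\Delta)^2p$ or $pq\ge(1+\Delta)^{-2}y$, and there are $O(\Delta y\log x)$ of them.
\end{proof}

The \textbf{type} of a large prime $q\mid n$ consists of: \\
$\bullet$ $\sigma_q$ and the square classes of $\pi_q$ at the places above $S\cup\{\infty\}$; \\
$\bullet$ the restriction of $\ang\cdot_q$ to the $S$-units of $F_q$; \\
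$\bullet$ all symbols $[q,q]_T$, and all $[p,q]_T$ and $[q,p]_T$ with $p\mid m$.

We partition the $n\in\cN$ with $n\le x$ and $\omega(n)\le10\lambda$ into \textbf{cells}. A cell is specified by $m$, the number $r$ of large prime factors $p_1<\dots<p_r$, and the type of each $p_i$. When working in a cell, we identify a large prime with its position $i$.

A \textbf{pattern} is any assignment of values in $\F_2$ to the symbols $[p_i,p_j]_T$ with $i<j$. Each $n$ in the cell has a pattern. By Lemma \ref{RECIP}, a cell and an arbitrary pattern assign values to all $[p,q]_T$ with $p,q\mid n$. These values are affine functions of the pattern.

\begin{lemma}\label{EQUI}
In each cell $\cC$, select a proportion $\mu_\cC$ of the patterns. Then the number of $n$ whose pattern is selected is $\sum_\cC\mu_\cC|\cC|+O(x/\log x)$.
\end{lemma}

\begin{proof}
Sum a nontrivial character of the group of patterns over $n\in\cC$. The character involves the symbols of some pair $i<j$. Fix the other large primes, with product $n'$. The sum over $p_i,p_j$ is then as in Lemma \ref{BILIN}, with $y=x/(mn')$. Summing over $n'$ gives $O(m^{-1}xz^{-\epsilon}\log^3x)$. By Fourier inversion, each pattern occurs the expected number of times up to this error. For given $m$ there are $\exp(O(\lambda^2))$ cells, each with $\exp(O(\lambda^2))$ patterns. So the total error is $\ll x\exp(O(\lambda^2)-\epsilon\lambda^3)$.
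\end{proof}

Since $\sum_{p\le z}1/p\ll\log\lambda$, the bound (\ref{HT}) has the following consequence. Let $A\ge1$ be fixed, and let $\varrho\ge0$ be a bounded function on $\cP$ with $\sum_{p\le x}\varrho(p)/p\le\delta_1\lambda+O(1)$ for some $\delta_1<\delta$. Then
\begin{equation}\label{NEG}
\sum_{n\in\cN,\ n\le x}A^{\omega(m)}\prod_{p\mid n,\ p>z}\varrho(p)\quad\text{is negligible.}
\end{equation}

Call a cell \textbf{good} if its elements $n$ satisfy the following conditions, which depend only on the cell. \\
(G1) More than $|G|(\omega(m)+1)+1$ large neutral primes divide $n$. \\
(G2) Every element of $G$ that fixes a root is conjugate to $\sigma_p$ for some large $p\mid n$. \\
(G3) Let $\gamma\in L^\times$ be a unit away from $S$ and $m$, with odd valuation at some prime dividing $m$. Then $\ang{\tau\gamma}_q=1$ for some $\tau\in G$ and some large neutral $q\mid n$.

\begin{lemma}\label{GOOD}
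The number of $n\in\cN$ with $n\le x$ that lie in no good cell is negligible.
\end{lemma}

\begin{proof}
At most $2^{-10\lambda}\sum_{n\le x}2^{\omega(n)}\ll x/\log x$ integers have $\omega(n)>10\lambda$. For (G1), apply (\ref{NEG}) with $A=2^{|G|}$, taking $\varrho=1/2$ on the neutral primes and $\varrho=1$ on the rest of $\cP$. For (G2), take $\varrho=0$ on the missing class and $\varrho=1$ on the rest of $\cP$.

For (G3), fix $m\le\exp(10\lambda^4)$ and one of the $O(2^{|G|\omega(m)})$ square classes of $\gamma$. The character $\chi$ of $L'(\sqrt\gamma)/L'$ is nontrivial, being ramified above $m$. By (\ref{LANDAU}),
\[ \sum_{N\fP\le x}\frac{\chi(\fP)}{N\fP}=\log L\Big(1+\frac1{\log x},\chi\Big)+O(1)\le O(\log\lambda). \]
So the degree one primes with $z<N\fP\le x$ and $\chi(\fP)=-1$ satisfy $\sum 1/N\fP\ge\lambda/2-O(\log\lambda)$. Put $\eta=1/(2[L':\Q])$. The rational primes $q$ below them are neutral and satisfy $\sum1/q\ge\eta\lambda-O(\log\lambda)$. If (G3) fails for $\gamma$, no such $q$ divides $n$. By (\ref{HT}) this leaves $\ll m^{-1}x\lambda^{O(1)}\log^{\delta-1-\eta}x$ values of $n/m$. Finally, $\sum_m2^{|G|\omega(m)}/m\ll\lambda^{O(1)}$.
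\end{proof}

\subsection{Descent}
A \textbf{marking} of $n\in\cN$ is a choice, for each $p\mid n$, of a root $\theta_p$ fixed by $\sigma_p$. Its \textbf{active set} $\Omega'$ is the union of the $G$-orbits of the $\theta_p$ with $p$ large. Put
\[ \alpha_\theta=\prod_{p\mid n}\ \prod_{\tau\in G/\ang{\sigma_p},\ \tau\theta_p=\theta}\tau\pi_p\qquad(\theta\in\Omega). \]
This family is equivariant, meaning that $\tau\alpha_\theta=\alpha_{\tau\theta}$. For $\psi\subset\Omega$ write $\alpha_\psi=\prod_{\theta\in\psi}\alpha_\theta$, and likewise for other families.

Fix a squarefree $S$-unit $d_0$, and suppose $C_{d_0n}(\Q)\ne\varnothing$. Then
\[ d_0ny^2=a\prod_{\theta\in\Omega}(u-\theta v)\ne0 \]
for some coprime integers $u,v$ and some $y\in\Q$. A prime of $L$ away from $S$ divides at most one factor $u-\theta v$. So there is a unique marking with $\fP_p\mid u-\theta_pv$ for all $p\mid n$. Moreover $(u-\theta v)/\alpha_\theta\in\Q(\theta)$ has even valuation away from $S$. Hence
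\begin{equation}\label{DESC}
u-\theta v=\kappa_\theta\alpha_\theta\xi_\theta^2\qquad(\theta\in\Omega),
\end{equation}
where $\xi$ is equivariant and $\kappa$ lies in a fixed finite set $\cK$ of equivariant families of $S$-units. Multiplying over $\Omega$ gives
\begin{equation}\label{NORM}
\kappa_\Omega\equiv ad_0\prod_{p\mid n}\big(N_{F_p/\Q}(\pi_p)/p\big)\pmod{\Q^{\times2}}.
\end{equation}
The right side is an $S$-unit whose square class is constant on each cell.

For $q\mid n$, call $\psi\subset\Omega$ \textbf{admissible at $q$} if it is $\sigma_q$-stable, has even size and omits $\theta_q$. These sets form an $\F_2$-vector space under symmetric difference. Multiply (\ref{DESC}) over such a $\psi$ and use $u\equiv\theta_qv\pmod{\fP_q}$. We get the equation
\[ E(q,\psi):\qquad\sum_{p\mid n}\sum_T1_\psi(\tau_T\theta_p)\,[p,q]_T=\Big\langle\kappa_\psi\prod_{\theta\in\psi}(\theta_q-\theta)\Big\rangle_q. \]
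Given $\kappa$, $\theta_q$ and $\psi$, the right side is constant on each cell, and it is $0$ if $q$ is neutral. So these equations make sense for an arbitrary pattern. Given a cell, a pattern and $\kappa$, a \textbf{solution} is a marking that satisfies all of them.

\begin{lemma}\label{RANK}
Fix a good cell, $\kappa\in\cK$, and a marking with active set $\Omega'$. \\
a) If the marking is a solution for some pattern, then $\theta_p\in\Omega'$ for all $p\mid n$. \\
b) For each large $q$, let $\Psi_q$ be a space of sets admissible at $q$ whose nonempty members all meet $\Omega'$. The proportion of patterns satisfying $E(q,\psi)$ for all large $q$ and all $\psi\in\Psi_q$ is at most $2^{|\Omega|^2}\prod_q|\Psi_q|^{-1}$.
\end{lemma}

\begin{proof}
a) Suppose $\theta_p\notin\Omega'$. Choose a two-element set $\psi\subset\Omega\setminus\Omega'$ containing $\theta_p$. Then $\gamma=\alpha_\psi$ involves only small primes and has odd valuation at $\fP_p$. For large neutral $q$ and $\tau\in G$, the equation $E(q,\tau\psi)$ says that $\ang{\tau\gamma}_q=0$. This contradicts (G3).

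b) Send $(\psi_q)\in\prod_q\Psi_q$ to the linear part of $\sum_qE(q,\psi_q)$, viewed as a function of the pattern. This map is linear, and it suffices to bound the size of its kernel by $2^{|\Omega|^2}$. The coefficient of $[p,q]_T$ is $1_{\psi_q}(\tau_T\theta_p)+1_{\psi_p}(\tau_T^{-1}\theta_q)$. So on the kernel,
\[ 1_{\psi_q}(\tau\theta_p)=1_{\psi_p}(\tau^{-1}\theta_q)\quad\text{for all large }p\ne q\text{ and all }\tau\in G. \]
Choose a set $J$ of at most $|\Omega|$ large primes whose marks meet every orbit in $\Omega'$. If a kernel element has $\psi_p=\varnothing$ for all $p\in J$, then every $\psi_q$ misses $\Omega'$ and so is empty. Thus the kernel injects into $\prod_{p\in J}\Psi_p$.
\end{proof}

\subsection{Proof of Theorem \ref{AN}a)}
If $(C/\iota)(\Q)$ is finite, then $\fR(x)=O(1)$. By Faltings' Theorem two cases remain.

\medskip\noindent
\textbf{Case 1}: $C/\iota$ is an elliptic curve $E$. Let $\mathcal B\subset E(L)$ be the branch locus. For $k\ge1$ and $y\in E(\Q)$, let $\phi(P)=kP+y$, and let $C^\phi\to E$ be the pullback of $C\to E$ along $\phi$. It is branched along $\phi^{-1}(\mathcal B)$. Call $\phi$ \emph{useful} if some element of the absolute Galois group $G_L$ fixes no point of $\phi^{-1}(\mathcal B)$. In that case $\delta(C^\phi)<\delta$, so by Lemma \ref{LOCAL} the number of locally soluble twists of $C^\phi$ is negligible. It therefore suffices to cover $E(\Q)$ by finitely many sets $\phi(E(\Q))$ with $\phi$ useful. We do this by a Kummer-theoretic argument modelled on Stoll's \cite[\S3]{Sto}.

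Let $N\ge2$ kill the torsion of $E(L)/E(\Q)$. Let a hat denote $N$-adic completion, and put $\TT=\varprojlim E[N^j]$. Fix $y\in\widehat{E(\Q)}$. Each $b\in\mathcal B$ is nonzero in $E(L)/E(\Q)$, which injects into its completion. Hence $b-y$ is nonzero in $\widehat{E(L)}\subset H^1(G_L,\TT)$. Represent it by a continuous cocycle $\beta_b$. We claim that for some $\sigma\in G_L$,
\begin{equation}\label{KUM}
\beta_b(\sigma)\notin(\sigma-1)\TT\quad\text{for all }b\in\mathcal B.
\end{equation}

The image of $G_L$ in $\operatorname{Aut}\TT$ contains an open subgroup of the scalars, with or without CM \cite[\S\S4.4--4.5]{Se72}. So some $\rho\in G_L$ acts as an integer $e>1$. Let $G'$ be the kernel of the action on $\TT$. Each $\beta_b|_{G'}$ is a homomorphism to a torsion-free group, so it is zero or has a kernel of Haar measure zero. Choose $h\in G'$ with $\beta_b(h)\ne0$ whenever $\beta_b|_{G'}\ne0$. Take $\sigma=h\rho^{i!}$ with $i$ large. \\
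$\bullet$ Suppose $\beta_b|_{G'}\ne0$. As $i\to\infty$ we have $\beta_b(\sigma)\to\beta_b(h)\ne0$, while $(\sigma-1)\TT$ shrinks to $0$. \\
$\bullet$ Suppose $\beta_b|_{G'}=0$. As $\sigma$ is central in $G_L/G'$, we have $(\sigma-1)\beta_b(\tau)=(\tau-1)\beta_b(\sigma)$ for all $\tau$. Since $\sigma-1=e^{i!}-1$ is injective on $\TT$, the relation $\beta_b(\sigma)\in(\sigma-1)\TT$ would make $\beta_b$ a coboundary.

This proves (\ref{KUM}). For some $j$ we then have $\beta_b(\sigma)\notin(\sigma-1)\TT+N^j\TT$ for all $b$. Choose $y_j\in E(\Q)$ congruent to $y$ modulo $N^j$. Then $\sigma$ fixes no solution of $N^jP=b-y_j$, so $P\mapsto N^jP+y_j$ is useful. By compactness, finitely many of the resulting cosets $y+N^j\widehat{E(\Q)}$ cover $\widehat{E(\Q)}$. This gives the required cover of $E(\Q)$.

\medskip\noindent
\textbf{Case 2}: $C/\iota\cong\PP^1$, so $|\Omega|\ge6$. Fix $d_0$, $\kappa$ and a nonempty $G$-stable set $\Omega'$. By Lemma \ref{GOOD}, it suffices to count the $n$ in good cells for which some point of $C_{d_0n}(\Q)$ gives this $\kappa$ and this active set.

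Suppose first that $|\Omega'|\ge5$. Let $\sigma_q$ have $k_q$ fixed points and $\ell_q$ orbits on $\Omega'$, and put $\varrho(q)=k_q2^{2-\ell_q}$. If $k_q\le4$, then $\ell_q\ge k_q+1$, so $\varrho(q)\le1$. If $k_q\ge5$, as happens when $\sigma_q=1$, then $\varrho(q)\le5/8$. The subsets of $\Omega'$ admissible at $q$ form a space of dimension at least $\ell_q-2$. Sum Lemma \ref{RANK}b) over all markings with active set $\Omega'$. The proportion of patterns having such a solution is at most
\[ 2^{|\Omega|^2}|\Omega|^{\omega(m)}\prod_{q\text{ large}}\varrho(q). \]
By Lemma \ref{EQUI} and (\ref{NEG}), the count is negligible.

Now suppose $|\Omega'|\le4$. Put $\Omega''=\Omega\setminus\Omega'$ and $s=|\Omega''|\ge2$. By Lemma \ref{RANK}a) and (\ref{DESC}),
\[ u-\theta v=\kappa_\theta\xi_\theta^2\qquad(\theta\in\Omega''). \]
These equations, in the equivariant unknown $\xi$, define a curve $W_{/\Q}$ and a map $\phi=(u:v):W\to\PP^1$. Geometrically, $W$ is obtained by adjoining the square roots of the ratios $(u-\theta v)/(u-\theta'v)$ for $\theta,\theta'\in\Omega''$. So $\phi$ has degree $2^{s-1}$, has ramification index $2$ at each point above $\Omega''$, and is unramified elsewhere. Thus $W$ has genus $1+2^{s-3}(s-4)$.

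Let $C'$ be the normalization of $C\times_{\PP^1}W$. It is a double cover of $W$ branched exactly along $\phi^{-1}(\Omega')$. Hence it has genus at least $2$, it has no rational fixed point, and $\delta(C')\le\delta$. Our point lifts to $C'_{d_0n}(\Q)$, so it suffices to prove the theorem for $C'$.

If $s\ge4$, then $W$ has positive genus, and this has been done. That completes the proof whenever $|\Omega|\ge8$. In the remaining case $|\Omega|=6$ and $s\in\{2,3\}$. Then $C'$ has $2^{s-1}(6-s)\ge8$ fixed points, so the theorem is already proved for $C'$.

\subsection{Proof of Theorem \ref{AN}b)}
The roots of $f_1$ and of $f_2$ form two blocks in $\Omega$. The elements of $G$ fixing a root are the identity and the two transpositions, so $\delta=3/8$. These elements fix $K'$. The block of $\theta_q$ can be chosen in two ways if $\sigma_q=1$, and in one way otherwise. In either case $\sigma_q$ fixes both roots in that block.

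If $\left(\frac Rq\right)=1$, let $\Psi_q$ be spanned by the block not containing $\theta_q$. Otherwise let $\Psi_q=0$. The product of the values of $f_2$ at the two roots of $f_1$ is $R$, and vice versa. So the equations $E(q,\psi)$ with $\psi\in\Psi_q$ depend only on the blocks of the marks.

Sum Lemma \ref{RANK}b) over the choices of blocks and of $\kappa$. In a good cell, the proportion of patterns having a solution is $\ll2^{\omega(m)}\prod_{q\text{ large}}\varrho(q)$, where $\varrho(q)$ is given by
\[
\begin{array}{c|cc}
&(R/q)=1&(R/q)=-1\\ \hline
\sigma_q=1&1&2\\
\sigma_q\ne1&1/2&1
\end{array}
\]
A proportion is at most its own square root, so we may replace $\varrho$ by $\sqrt\varrho$. Extend this function by zero outside $\cP$. By Chebotarev's theorem, its mean over all primes is
\[ \frac18+\frac1{4\sqrt2}\quad\text{if }R\in K'^{\times2},\qquad\frac{1+\sqrt2}{16}+\frac{1+1/\sqrt2}8=\frac{3+2\sqrt2}{16}\quad\text{if }R\notin L^{\times2}. \]
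Both numbers are less than $3/8$. Now apply Lemmas \ref{EQUI} and \ref{GOOD} and (\ref{NEG}).

\subsection{Proof of Theorem \ref{AN}c)}
The quotient $C/\iota$ is a locally soluble conic, hence $\PP^1$, and $|\Omega|=4$. By the proof of Lemma \ref{LOCAL}, we can fix $d_0$ such that $C_{d_0n}$ is locally soluble for $\gg x/\log^{1-\delta}x$ elements $n\le x$ of $\cN$. This property is constant on cells, because the type of a prime determines its class in $\Lambda$.

Call a pattern \textbf{obstructed} if it has no solution for any $\kappa\in\cK$ satisfying (\ref{NORM}). If the pattern of $n$ is obstructed, then $C_{d_0n}(\Q)=\varnothing$. By Lemmas \ref{EQUI} and \ref{GOOD}, it suffices to bound the proportion of obstructed patterns from below, uniformly over good cells. Fix a good cell.

Regard $\Omega$ as an affine plane over $\F_2$, on which $G$ acts by affine maps. Let $V$ be its group of translations, with nonzero alternating form $\wedge$. The group $G$ contains a translation $t\ne0$. Otherwise it would embed in $S_3$, so it would be trivial, be generated by a transposition, or have a normal subgroup of order $3$. In each case it would fix a root. Fix such a $t$, and $e_0\in V$ with $e_0\wedge t=1$.

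\medskip\noindent
\textbf{Step 1}: \emph{The equations form a square linear system.}
The sets admissible at $q$ are
\[ \psi(\theta_q,e)=\{\theta\mid e\wedge(\theta-\theta_q)=1\},\qquad e\in V^{\sigma_q}. \]
The corresponding equation $E(q,e)$ is linear in $e$. Its left side is
\begin{equation}\label{LHS}
\sum_{p\mid n}\sum_T[p,q]_T\ e\wedge(\tau_T\theta_p-\theta_q),
\end{equation}
which is an affine function of the marking.

The right side is also affine in $\theta_q\in\Omega^{\sigma_q}$. Translating $\theta_q$ by $e'$ changes $\ang{\kappa_\psi}_q$ by $(e\wedge e')\ang{\kappa_\Omega}_q$. The other term, $\ang{\prod_{\theta\in\psi}(\theta_q-\theta)}_q$, is trivially affine if $|\Omega^{\sigma_q}|\le2$ or $e=0$. In the remaining case its four values add up to the symbol of the square of a resultant. This sum is $0$, so the term is affine.

Since $|\Omega^{\sigma_p}|=|V^{\sigma_p}|$, choosing bases and origins gives a square inhomogeneous linear system. Its matrix $M$ is the same for all $\kappa$ satisfying (\ref{NORM}). The entries of the augmented matrix are affine functions of the pattern.

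\medskip\noindent
\textbf{Step 2}: \emph{For each $\kappa$, the mean number of solutions over all patterns is at most $3\cdot2^{16}$.}
There are at most three possible active sets $\Omega'$. Fix one. If $\Omega'=\Omega$, put $V_0=V$. Otherwise $\Omega'$ is an orbit of size $2$, and (G2) shows that $G$ does not contain the transposition of $\Omega'$. Then $G$ is generated by $t$ and every $\sigma_p$ is trivial, and we put $V_0=\{0,e_0\}$. In both cases $|V_0^{\sigma_p}|=|(\Omega')^{\sigma_p}|$. Also, for nonzero $e\in V_0$, both $\psi(\theta,e)$ and its complement meet $\Omega'$.

By Lemma \ref{RANK}a), we need only consider markings with values in $\Omega'$. The equations $E(q,e)$ with $q\mid m$ and $e\in V_0^{\sigma_q}$ do not depend on the pattern. We claim that they impose independent conditions on these markings. That is, if the $e_q\in V_0^{\sigma_q}$ are not all zero, then $\sum_{q\mid m}E(q,e_q)$ has nonzero linear part.

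To see this, pick $o_q\in\Omega^{\sigma_q}$, let $\psi_q=\psi(o_q,e_q)$, and define the equivariant family
\[ \gamma_\theta=\prod_{q\mid m}\ \prod_{\tau\in G/\ang{\sigma_q},\ \theta\in\tau\psi_q}\tau\pi_q. \]
Let $p$ be large and neutral. By (\ref{LHS}) and Lemma \ref{RECIP}, the sum of the equations depends on $\theta_p$ through the term $\ang{\gamma_{\theta_p}}_p$. Choose $q$ with $e_q\ne0$, and choose $\theta\in\Omega'\cap\psi_q$ and $\theta'\in\Omega'\setminus\psi_q$. Then $\gamma_\theta\gamma_{\theta'}$ has odd valuation at $\fP_q$. By (G3), $\ang{\gamma_{\tau\theta}}_p\ne\ang{\gamma_{\tau\theta'}}_p$ for some $\tau$ and some large neutral $p$. This proves the claim.

So at most $\prod_{p\text{ large}}|V_0^{\sigma_p}|$ of our markings satisfy the equations at the small primes. To each one with active set $\Omega'$, apply Lemma \ref{RANK}b) with $\Psi_q=\psi(\theta_q,V_0^{\sigma_q})$. This shows that $\Omega'$ contributes at most $2^{16}$ to the mean.

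\medskip\noindent
\textbf{Step 3}: \emph{Changing the symbols of two primes produces an obstruction.}
By (G1) and linear dependence, there are a large neutral prime $q_0$ and a nonempty set $I$ of other large neutral primes such that
\begin{equation}\label{ZERO}
\sum_{q\in I}[p,q]_T=0\quad(p\mid m,\text{ all }T),\qquad\sum_{q\in I}[q,q]_\tau=0\quad(\tau\ne1).
\end{equation}
Fix $q_1\in I$, and call the prime factors other than $q_0,q_1$ \emph{old}. Partition the patterns into \textbf{fibres} by fixing all symbols between old primes and, for each old $p$, the sum
\begin{equation}\label{FIBRE}
\sum_T\big([q_0,p]_T+[q_1,p]_T\big).
\end{equation}
The fibres are the cosets of a linear subspace. We claim that each contains an obstructed pattern.

For $q\in I$, define the missing symbol $[q,q]_1$ by requiring $\sum_{p\mid n}\sum_T[p,q]_T=0$. For $q\ne q_1$ it is constant on the fibre. Put $s_{p,T}=\sum_{q\in I}[p,q]_T$, so that $\sum_{p,T}s_{p,T}=0$. Fix an origin $o\in\Omega$. The primes in $I$ are neutral, so for every $\kappa$ the equation $\sum_{q\in I}E(q,e_0)$ reads
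\begin{equation}\label{SUM}
\sum_{p\mid n}\sum_Ts_{p,T}\ e_0\wedge(\tau_T\theta_p-o)=0.
\end{equation}

By (\ref{ZERO}), $s_{p,T}=0$ for small $p$. For each large old $p$, choose the $[p,q_1]_T$ so that all $s_{p,T}=0$. Then choose the $[p,q_0]_T$ so that (\ref{FIBRE}) has its prescribed value.

For $i=0,1$ put $\zeta_i=\sum_\tau s_{q_i,\tau}\tau\in\F_2[G]$. These two elements have the same augmentation. For $\tau\ne1$, Lemma \ref{RECIP} and (\ref{ZERO}) give
\[ s_{q_1,\tau}=\sum_{p\in I}s_{p,\tau}=\sum_{p<q\text{ in }I}\big([p,q]_\tau+[p,q]_{\tau^{-1}}\big). \]
Hence $\zeta_1=s_{q_1,1}+\mu$, where $\mu$ is already determined and is a sum of elements $\tau+\tau^{-1}$. So $\mu$ has augmentation $0$. By Cayley-Hamilton, it acts on $V$ as a scalar $\nu\in\F_2$.

The symbols $[q_0,q_1]_\tau$ are still free, so $\zeta_0$ can be prescribed at will. Take
\[ \zeta_0=\nu+\mu\qquad\text{or}\qquad\zeta_0=\nu+\mu+1+t. \]
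In both cases comparing augmentations gives $\zeta_1=\nu+\mu$, and both $\zeta_0$ and $\zeta_1$ annihilate $V$. So the left side of (\ref{SUM}) does not depend on the marking. Its values in the two cases differ by $e_0\wedge t=1$. In one case (\ref{SUM}) therefore reads $1=0$, which proves the claim.

\medskip\noindent
\textbf{Step 4}: \emph{A positive proportion of patterns are obstructed.}
Fix $k$ with $2^k\ge12\cdot2^{16}|\cK|$. A soluble system of corank greater than $k$ has more than $2^k$ solutions. By Step 2, at most a quarter of all patterns are unobstructed and have $\operatorname{corank}M>k$. So if at least half of the patterns have $\operatorname{corank}M>k$, at least a quarter are obstructed.

Suppose instead that at least half have $\operatorname{corank}M\le k$. Let $M_0$ be $M$ with the four rows and four columns belonging to $q_0,q_1$ removed. By (\ref{LHS}), $M_0$ is constant on each fibre. It has corank at most $k+4$ on at least half of the fibres.

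On such a fibre, choose an invertible submatrix $M_1$ of $M_0$ of maximal size. After reordering, the augmented matrix for $\kappa$ is
\[ \begin{pmatrix}M_1&M_2\\M_3&M_4\end{pmatrix}. \]
Whether the system is soluble depends only on $M_4-M_3M_1^{-1}M_2$. This matrix has at most $(k+8)(k+9)$ entries, each a polynomial of degree at most $2$ on the fibre.

Require these entries, for every $\kappa$ satisfying (\ref{NORM}), to take the same values as at the obstructed pattern of Step 3. This is a soluble system of polynomial equations over $\F_2$, whose degrees add up to at most $k'=2|\cK|(k+8)(k+9)$. By Warning's second theorem \cite{Wa}, its solutions make up a proportion at least $2^{-k'}$ of the fibre. All of them are obstructed. So the obstructed patterns have proportion at least $2^{-k'-1}$, and $k'$ depends only on $(C,\iota)$. This completes the proof.

\section{Final Remarks}
\noindent
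Theorem \ref{TAHP} applies to $(X_0(N),w_N)$ whenever $N$ is squarefree, $X_0(N)$ has positive genus, and $\Q(\sqrt{-N})$ has class number greater than one. Indeed, the cusps give (ii), and the fixed points have CM by orders in $\Q(\sqrt{-N})$, which gives (i). It also applies to $y^2=f(u)$ for every squarefree $f\in\Q[u]$ of even degree at least $4$ without a rational root. So the existence of infinitely many violations in \cite{CW} needs neither the $abc$ conjecture nor the assumption that the genus is at least $3$.

For $D=15,21,33$ we have $\delta_D=\frac12,\frac14,\frac14$. Here we have proved the order of magnitude of $\fD_D(x)$, but not an asymptotic formula. In genus one, $\fD(x)\sim\fL(x)$ should not be expected in general. Assuming finiteness of Shafarevich-Tate groups, Bartel and Morgan \cite{BM} show under certain conditions that a positive proportion of the locally soluble twists of a genus one curve do have rational points. We leave open whether $\fD(x)/\fL(x)$ has a limit for these three discriminants.

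\end{document}
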